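\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{context}[theorem]{Context}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\cov}{cov}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\rest}{{\restriction}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\cP}{\mathcal P}
\newcommand{\MA}{\mathrm{MA}_{\aleph_1}}
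\newcommand{\Then}{\underline{Then}}
\newcommand{\when}{\underline{when}}

\begin{document}

\title{The Milner--Sauer conjecture and Martin's Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Milner and Sauer conjectured that a partial order of singular cofinality
$\lambda$ has an antichain of size $\cf(\lambda)$. We show that Martin's
Axiom $\MA$, and also the Open Colouring Axiom, implies this for
$\lambda=\aleph_{\omega_1}$ and for every $\lambda>2^{\aleph_0}$ of
cofinality $\aleph_1$. Nothing is assumed on covering numbers or powers of
singular cardinals. The main step is a ZFC theorem which reflects a
counterexample to a family of subsets of a cardinal below $\cf(\lambda)$.
Whether the conjecture is a theorem of ZFC remains open.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section*{Annotated Content}

\noindent \S0 \quad Introduction
\begin{enumerate}
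\item[{}] [The conjecture, earlier work and the results.]
\end{enumerate}

\noindent \S1 \quad Preliminaries
\begin{enumerate}
\item[{}] [We define narrow orders and tame orders, and quote the pcf
theory we need.]
\end{enumerate}

\noindent \S2 \quad Ranking a narrow order
\begin{enumerate}
\item[{}] [A narrow tame order splits into few pieces. On each piece a few
ordinal ranks suffice to make a set bounded.]
\end{enumerate}

\noindent \S3 \quad Thin sequences
\begin{enumerate}
\item[{}] [From the ranks we get sequences of regular length with no
bounded cofinal subsequence.]
\end{enumerate}

\noindent \S4 \quad Reflecting a counterexample
\begin{enumerate}
\item[{}] [Many thin sequences give either an antichain or a long sequence
of subsets of a small set. This proves the main theorem.]
\end{enumerate}

\noindent \S5 \quad Cofinality $\aleph_1$
\begin{enumerate}
\item[{}] [We draw the conclusions for Martin's Axiom, for the Open
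Colouring Axiom and for ccc extensions.]
\end{enumerate}

\section{Introduction}

The cofinality $\cf(P)$ of a partial order $P$ is the least size of a
cofinal subset. An antichain is a set of pairwise \emph{incomparable}
elements. Pouzet \cite{Po} proved that a directed order with no infinite
antichain has a cofinal subset isomorphic to a finite product of regular
cardinals. It follows that an order of singular cofinality has an infinite
antichain. This led Milner and Sauer \cite{MS} to the following.

\begin{conjecture}\label{ms}
If $\cf(P)=\lambda>\cf(\lambda)=\kappa$, then $P$ has an antichain of size
$\kappa$.
\end{conjecture}

The first case not covered by Pouzet's theorem is
$\lambda=\aleph_{\omega_1}$. The conclusion was proved by Milner and Prikry
\cite{MPr} when $\mu^{<\kappa}<\lambda$ for all $\mu<\lambda$, and by Milner
and Pouzet \cite{MPo} when $\lambda^{<\kappa}=\lambda$; see also
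\cite{HS}, \cite{Go}. Rinot \cite{R1}, and independently Magidor, needed
only $\cf([\lambda]^{<\kappa},\subseteq)=\lambda$. The best published result
we know is that of Rinot \cite{R2}: it suffices that
\begin{enumerate}
\item[$\boxplus_\lambda$] $\cov(\lambda,\mu,\kappa,2)=\lambda$ for some
$\mu<\lambda$.
\end{enumerate}
The Proper Forcing Axiom implies the conjecture \cite{R3}, but it also
implies $\boxplus_\lambda$.

All these hypotheses bound the arithmetic of singular cardinals. We replace
them by a statement about the subsets of cardinals below $\kappa$.

\begin{definition}\label{pr}
Let $\kappa$ be regular and uncountable.

\noindent 1) A sequence of sets $\langle u_i:i<\kappa\rangle$ is
\emph{separated} \when\ $u_j\not\subseteq u_i$ for all $i<j<\kappa$.

\noindent 2) $\Pr(\kappa)$ says: for every $\tau<\kappa$, every separated
$\kappa$-sequence of subsets of $\tau$ has $\kappa$ members which are
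pairwise incomparable under inclusion.

\noindent 3) A cardinal $\sigma$ is \emph{suitable} for $(\lambda,\kappa)$
\when:
\begin{enumerate}
\item[(a)] $\kappa\le\sigma<\lambda$ and
$\cf([\sigma]^{<\kappa},\subseteq)=\sigma$;
\item[(b)] $|\lambda\cap\pcf(\fa)|\le\sigma$ for every set $\fa$ of fewer
than $\kappa$ regular cardinals from the interval $(\sigma,\lambda)$.
\end{enumerate}
\end{definition}

For the cardinals $\lambda$ considered below, a suitable $\sigma$ exists if
$\kappa^{<\kappa}<\lambda$, and also if $\lambda=\aleph_\delta$ with
$\delta<\kappa^{+\omega}$; see \ref{suit}. In particular ZFC gives one for
$(\aleph_{\omega_1},\aleph_1)$.

\begin{theorem}[ZFC]\label{main}
Assume
\begin{enumerate}
\item[(a)] $\kappa$ is regular uncountable, $\lambda$ is singular and
$\cf(\lambda)\ge\kappa$;
\item[(b)] some cardinal is suitable for $(\lambda,\kappa)$;
\item[(c)] $P$ is a partial order of cofinality $\lambda$ with no antichain
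of size $\kappa$.
\end{enumerate}
\Then\ there are $\tau<\kappa$, a separated sequence
$\langle u_i:i<\kappa\rangle$ of subsets of $\tau$, and $y_i\in P$ for
$i<\kappa$, such that $y_i\le y_j\Rightarrow u_i\subseteq u_j$. Hence
$\Pr(\kappa)$ fails.
\end{theorem}

It is known that $\Pr(\aleph_1)$ follows from $\MA$, and also from the Open
Colouring Axiom OCA of \cite{To}. So we get the following (see \ref{con1}).

\begin{theorem}\label{ma}
Assume $\MA$ or {\rm OCA}. \Then\ every partial order of cofinality
$\aleph_{\omega_1}$ has an uncountable antichain. If in addition
$2^{\aleph_0}<\aleph_{\omega_\omega}$, for instance if
$2^{\aleph_0}=\aleph_2$, then Conjecture \ref{ms} holds for every $\lambda$
of cofinality $\aleph_1$.
\end{theorem}

\begin{discussion}
1) For $\cf(\lambda)=\aleph_1$, forcing with a ccc order does not change the
truth value of $\boxplus_\lambda$. So $\MA$ can be forced over any model
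without affecting it. Note that $\boxplus_\lambda$ fails if
$\mathrm{pp}(\mu)>\lambda$ for unboundedly many $\mu<\lambda$ of countable
cofinality. For the forcing of such failures of Shelah's weak hypothesis see
Gitik \cite{Gi}; we do not use it.

\noindent 2) We do not prove Conjecture \ref{ms} in ZFC. The principle
$\Pr(\aleph_1)$ fails under CH \cite{vDK}, so Theorem \ref{main} alone
cannot give this. What we do get in ZFC is that any counterexample at
$\aleph_{\omega_1}$ is destroyed by a ccc forcing of size $\aleph_1$; see
\ref{con2}.

\noindent 3) Theorem \ref{rank} is modelled on Pouzet's theorem, with
products of fewer than $\kappa$ cardinals in place of finite products. The
idea of splitting an order without large antichains into few directed sets
is from \cite{MPr}. External cofinality is used as in \cite{Go}, \cite{R2}.
The pcf theory is Shelah's \cite{Sh}.
\end{discussion}

\section{Preliminaries}

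\begin{context}\label{ctx}
1) We work in ZFC. Until the end of \S4, $\kappa$ is regular uncountable,
$\lambda$ is singular and $\cf(\lambda)\ge\kappa$.

\noindent 2) For a partial order $P$ and $A\subseteq P$, let $\dn A$ and
$\up A$ be the downward and upward closures of $A$ in $P$, and let
$\dn y=\dn\{y\}$. A \emph{down-set of} $X\subseteq P$ is a set
$D\subseteq X$ with $X\cap\dn D=D$. The \emph{external cofinality} of $X$ is
$\cf_P(X)=\min\{|A|:A\subseteq P,\ X\subseteq\dn A\}$.

\noindent 3) Functions into the ordinals are compared pointwise unless an
ideal is mentioned.
\end{context}

\begin{definition}\label{narrow}
1) $P$ is \emph{narrow} \when\ every $X\subseteq P$ has a subset $A$ of size
$<\kappa$ with $X\subseteq\up A$.

\noindent 2) $P$ is \emph{tame} \when\ there are no $\tau<\kappa$,
$X\subseteq P$, order preserving $u:X\to(\cP(\tau),\subseteq)$ and
$y_i\in X$ such that $\langle u(y_i):i<\kappa\rangle$ is separated.
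\end{definition}

\begin{observation}\label{basic}
1) An order of cofinality $\lambda$ has a well-founded cofinal subset of
size $\lambda$.

\noindent 2) A well-founded order with no antichain of size $\kappa$ is
narrow.

\noindent 3) If $P$ is narrow, then there is no sequence
$\langle x_i:i<\kappa\rangle$ in $P$ with $x_i\not\le x_j$ for all $i<j$.

\noindent 4) If $P$ is tame, $X\subseteq P$, $|C|<\kappa$ and
$u:X\to\cP(C)$ is order preserving, then there is $E\in[X]^{<\kappa}$ such
that every $u(x)$ is included in $u(w)$ for some $w\in E$.
\end{observation}

\begin{proof}
1) List a cofinal set in order type $\lambda$, and discard every element
which is below an earlier one.

\noindent 2) Use the minimal elements of $X$.

\noindent 3) Let $A$ be as in \ref{narrow}(1) for $\{x_i:i<\kappa\}$. Choose
$j$ with $A\subseteq\{x_i:i<j\}$. Then $x_i\le x_j$ for some $i<j$.

\noindent 4) Otherwise we can choose $y_j\in X$ by induction on $j<\kappa$
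with $u(y_j)\not\subseteq u(y_i)$ for all $i<j$.
\end{proof}

For a set $\fa$ of regular cardinals let
$J_{<\theta}[\fa]=\{\fb\subseteq\fa:\pcf(\fb)\subseteq\theta\}$. We use the
following results of \cite{Sh}; see also \cite{AM}.

\begin{fact}\label{pcf}
Let $\fa$ be a non-empty set of regular cardinals with $|\fa|<\min(\fa)$.
\begin{enumerate}
\item[(a)] For every cardinal $\theta$, every subset of $\prod\fa$ of size
$<\theta$ has an upper bound modulo $J_{<\theta}[\fa]$.
\item[(b)] $|\pcf(\fa)|\le2^{|\fa|}$, and $\pcf(\fa)$ has a largest member,
which is the cofinality of $(\prod\fa,\le)$.
\item[(c)] There are \emph{generators} $\fb_\rho\subseteq\fa$ for
$\rho\in\pcf(\fa)$ such that $\max\pcf(\fb_\rho)=\rho$ and
$\rho\notin\pcf(\fa\setminus\fb_\rho)$, and every $\fb\subseteq\fa$ is
covered by finitely many $\fb_\rho$ with $\rho\in\pcf(\fb)$.
\end{enumerate}
\end{fact}

We allow $\fa=\emptyset$. Then $\pcf(\fa)$ is empty and $\prod\fa$ has one
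element.

\begin{observation}\label{suit}
Some cardinal is suitable for $(\lambda,\kappa)$ in each of the following
cases:
\begin{enumerate}
\item[(a)] $\kappa^{<\kappa}<\lambda$;
\item[(b)] $\lambda=\aleph_\delta$ and $\delta<\kappa^{+\omega}$.
\end{enumerate}
\end{observation}

\begin{proof}
In case (a) take $\sigma=\kappa^{<\kappa}$. As $\kappa$ is regular we have
$\sigma^{<\kappa}=\sigma$, and \ref{pcf}(b) gives the rest. In case (b) take
$\sigma=\kappa^{+n}\ge|\delta|$ with $n<\omega$. Then $\sigma<\lambda$,
there are at most $\sigma$ cardinals below $\lambda$, and
$\cf([\kappa^{+n}]^{<\kappa},\subseteq)=\kappa^{+n}$ by induction on $n$.
\end{proof}

\begin{hypothesis}\label{hyp}
Until the proof of Theorem \ref{main} at the end of \S4:
\begin{enumerate}
\item[(a)] $\sigma$ is suitable for $(\lambda,\kappa)$;
\item[(b)] $P$ is a narrow and tame partial order.
\end{enumerate}
We call $\fa$ \emph{small} if it is a set of fewer than $\kappa$ regular
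cardinals from $(\sigma,\lambda)$.
\end{hypothesis}

\begin{claim}\label{cal}
Let $\fa$ be small.

\noindent {\rm 1)} Any $\sigma$ members of $\prod\fa$ have an upper bound in
$\prod\fa$.

\noindent {\rm 2)} For every cardinal $\theta\le\lambda$, the ideal
$J_{<\theta}[\fa]$ has a $\subseteq$-cofinal subfamily of size $\le\sigma$.

\noindent {\rm 3)} Let $\rho\in(\sigma,\lambda)$ be regular,
$\rho\notin\pcf(\fa)$, and let $W\subseteq\rho$ be unbounded. If
$h_\alpha\in\prod\fa$ for $\alpha\in W$, then for some unbounded
$W'\subseteq W$ the set $\{h_\alpha:\alpha\in W'\}$ has an upper bound in
$\prod\fa$.
\end{claim}

\begin{proof}
1) Take the pointwise supremum.

\noindent 2) Use the finite unions of the generators $\fb_\rho$ with
$\rho<\theta$, recalling \ref{pr}(3)(b).

\noindent 3) Here $J_{<\rho}[\fa]=J_{<\rho^+}[\fa]$. So by \ref{pcf}(a) some
$h\in\prod\fa$ bounds all the $h_\alpha$ modulo $J_{<\rho}[\fa]$. By part
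(2) there is $\fb\in J_{<\rho}[\fa]$ such that $h_\alpha\le h$ on
$\fa\setminus\fb$ for $\rho$ many $\alpha\in W$. By \ref{pcf}(b) the
cofinality of $\prod\fb$ is $<\rho$. Hence $\rho$ many of these $h_\alpha$
have a common bound on $\fb$ as well.
\end{proof}

\section{Ranking a narrow order}

The upper bounds in the next definition are not required to lie in $Y$. This
is what lets us avoid assuming $\kappa^{<\kappa}\le\sigma$.

\begin{definition}\label{dir}
Let $\emptyset\ne Y\subseteq X\subseteq P$.

\noindent 1) $Y$ is \emph{directed in} $X$ \when\ every
$S\in[Y]^{\le\sigma}$ has an upper bound in $X$.

\noindent 2) $Y$ is \emph{ranked in} $X$ by $(\fa,\psi)$ \when\ $\fa$ is
small, $\psi:Y\to\prod\fa$, and for every $g\in\prod\fa$ the set
$\{y\in Y:\psi(y)\le g\}$ has an upper bound in $X$. We omit $(\fa,\psi)$
to say that there is such a pair.
\end{definition}

\begin{claim}\label{split}
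Every $X\subseteq P$ is a union of at most $\sigma$ sets, each directed in
$X$.
\end{claim}

\begin{proof}
For $\chi$ large enough choose $N\prec(H(\chi),\in)$ of size $\sigma$ such
that $\sigma+1\subseteq N$, both $(P,\le)$ and $X$ belong to $N$, and every
subset of $N$ of size $<\kappa$ is included in a member of $N$ of size
$<\kappa$. By \ref{pr}(3)(a) we can get such an $N$ as the union of an
increasing $\kappa$-chain of models. Given $x\in X$, we shall find $Y\in N$
which contains $x$ and is directed in $X$. This suffices.

As $P$ is narrow, there is $A\subseteq(X\cap N)\setminus\dn x$ of size
$<\kappa$ with $(X\cap N)\setminus\dn x\subseteq\up A$. Choose $C\in N$ with
$A\subseteq C\subseteq X$ and $|C|<\kappa$. For $z\in X$ let
$t(z)=C\cap\dn z$. For $S\in[X]^{\le\sigma}$ let
\begin{align*}
Z_S&=\{z\in X:\text{if }s\in S\text{ and }t(s)\subseteq t(z)
       \text{ then }s\le z\},\\
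D_S&=\{w\in X:t(w)\subseteq t(z)\text{ for some }z\in Z_S\}.
\end{align*}
Each $D_S$ is a down-set of $X$, and
$S\subseteq S'\Rightarrow D_{S'}\subseteq D_S$. The function $t$ and the map
$S\mapsto D_S$ belong to $N$.
\begin{enumerate}
\item[$(*)_1$] If $S\in N\cap[X]^{\le\sigma}$ then $x\in Z_S$, hence
$x\in D_S$.
\end{enumerate}
[Why? We have $S\subseteq N$. So if $s\in S$ and $s\not\le x$, then $a\le s$
for some $a\in A$, and $a\in t(s)\setminus t(x)$.]
\begin{enumerate}
\item[$(*)_2$] There is $S_*\in N\cap[X]^{\le\sigma}$ such that
$D_S=D_{S_*}$ whenever $S_*\subseteq S\in[X]^{\le\sigma}$.
\end{enumerate}
[Why? By elementarity it suffices to find $S_*$ in $[X]^{\le\sigma}$. If
there is none, choose an increasing sequence $\langle S_i:i<\kappa\rangle$
in $[X]^{\le\sigma}$ and points $x_i\in D_{S_i}\setminus D_{S_{i+1}}$. For
$i<j$ the down-set $D_{S_{i+1}}$ contains $x_j$ and not $x_i$, so
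$x_i\not\le x_j$. This contradicts \ref{basic}(3).]

Apply \ref{basic}(4) to $t\rest D_{S_*}$. By elementarity the resulting set
$E$ can be taken in $N$, and then $E\subseteq N$. So by $(*)_1$ there is
$w\in N\cap D_{S_*}$ with $t(x)\subseteq t(w)$. Let
\[
Y=\{s\in X:t(s)\subseteq t(w)\}.
\]
Then $x\in Y\in N$. If $S\in[Y]^{\le\sigma}$, then $w\in D_{S\cup S_*}$ by
$(*)_2$, so some $z\in Z_{S\cup S_*}$ satisfies $t(w)\subseteq t(z)$. Every
$s\in S$ has $t(s)\subseteq t(z)$, and hence $s\le z$.
\end{proof}

\begin{theorem}\label{rank}
Every $X\subseteq P$ of size $<\lambda$ is a union of at most $\sigma$ sets,
each ranked in $X$.
\end{theorem}

\begin{proof}
We argue by induction on $\mu=|X|$.

\medskip\noindent\underline{Case 1}: $\mu\le\sigma$.
Use singletons, with $\fa=\emptyset$.

\medskip\noindent\underline{Case 2}: $\cf(\mu)\le\sigma<\mu$.
Write $X$ as a union of $\le\sigma$ sets of size $<\mu$, and apply the
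induction hypothesis to each. A set ranked in a subset of $X$ is ranked in
$X$.

\medskip\noindent\underline{Case 3}: $\mu>\sigma$ and
$\theta:=\cf(\mu)>\sigma$.
By \ref{split} it suffices to show that every $Y$ which is directed in $X$
is ranked in $X$. Fix such a $Y$. Let $\langle C_\alpha:\alpha<\theta\rangle$
be an increasing continuous sequence of sets of size $<\mu$ with union $X$.
For $\alpha<\delta<\theta$ let
\[
Z_{\alpha,\delta}=\{z\in X:C_\delta\setminus\dn z\subseteq
\up(C_\alpha\setminus\dn z)\}.
\]
These sets increase with $\alpha$.
\begin{enumerate}
\item[$(*)_1$] If $\delta<\theta$ and $\cf(\delta)=\kappa$, then for some
$\alpha<\delta$ every $S\in[Y]^{\le\sigma}$ has an upper bound in
$Z_{\alpha,\delta}$.
\end{enumerate}
[Why? Otherwise let $e\subseteq\delta$ be cofinal of size $\kappa$, and
choose a counterexample $S_\alpha$ for each $\alpha\in e$. Let $z\in X$ be
an upper bound of $\bigcup_{\alpha\in e}S_\alpha$. By narrowness there is
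$A\subseteq C_\delta\setminus\dn z$ of size $<\kappa$ with
$C_\delta\setminus\dn z\subseteq\up A$. For some $\alpha\in e$ we have
$A\subseteq C_\alpha$. Then $z\in Z_{\alpha,\delta}$, contradicting the
choice of $S_\alpha$.]

As $\theta>\kappa$ is regular, Fodor's lemma gives $\alpha_*$ which serves
in $(*)_1$ for unboundedly many $\delta<\theta$. Let $C=C_{\alpha_*}$. Call
$D\subseteq C$ \emph{large} if there is no $S\in[Y]^{\le\sigma}$ with
$D\subseteq\dn S$. Large sets are non-empty, and a union of $\le\sigma$ sets
which are not large is not large.
\begin{enumerate}
\item[$(*)_2$] If $T\subseteq C_\beta$ for some $\beta<\theta$, and
$C\cap\dn T$ is not large, then $T$ has an upper bound in $X$.
\end{enumerate}
[Why? Let $C\cap\dn T\subseteq\dn S$ with $S\in[Y]^{\le\sigma}$. Choose
$\delta>\beta$ for which $\alpha_*$ serves, and an upper bound
$z\in Z_{\alpha_*,\delta}$ of $S$. Suppose $y\in T$ and $y\not\le z$. Then
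there is $a\in C$ with $a\le y$ and $a\not\le z$. But
$a\in C\cap\dn T\subseteq\dn S\subseteq\dn z$, a contradiction.]

We now try to choose, by induction on $i<\kappa$, sets
$L_i\subseteq L'_i\subseteq D_i\subseteq C$ and pairs $(\fa_i,\psi_i)$ such
that
\begin{enumerate}
\item[(a)] $D_i$ is a down-set of $C$, and $L'_j\not\subseteq D_i$ for all
$j<i$;
\item[(b)] $L'_i$ is directed in $D_i$;
\item[(c)] $L_i$ is large, and is ranked in $L'_i$ by $(\fa_i,\psi_i)$.
\end{enumerate}
Stage $i$ can be carried out whenever some large set $D_i$ satisfies (a).
Indeed, \ref{split} gives a large $L'_i$ which is directed in $D_i$. Since
$|L'_i|<\mu$, the induction hypothesis then gives $L_i$.
\begin{enumerate}
\item[$(*)_3$] The construction stops at some $\zeta<\kappa$. So every large
down-set of $C$ includes $L'_j$ for some $j<\zeta$.
\end{enumerate}
[Why? Otherwise pick $a_{j,i}\in L'_j\setminus D_i$ for $j<i<\kappa$. By (b)
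and $\kappa\le\sigma$, some $x_j\in D_j$ is an upper bound of
$\{a_{j,i}:j<i<\kappa\}$. If $j<i$ and $x_j\le x_i$, then $a_{j,i}\le x_i$
and so $a_{j,i}\in D_i$, which is false. Thus $\langle x_i:i<\kappa\rangle$
contradicts \ref{basic}(3).]

Let $\fa=\{\theta\}\cup\bigcup_{j<\zeta}\fa_j$, which is small. Let
$y\in Y$. For each $j<\zeta$ the set $L_j$ is large, so we can choose
$a_j(y)\in L_j$ with $a_j(y)\not\le y$. By \ref{cal}(1) we can choose
$\psi(y)\in\prod\fa$ such that
\[
y\in C_{\psi(y)(\theta)}\qquad\text{and}\qquad
\psi_j(a_j(y))\le\psi(y)\rest\fa_j\quad\text{for all }j<\zeta .
\]
We check that $Y$ is ranked in $X$ by $(\fa,\psi)$. Let $g\in\prod\fa$ and
$T=\{y\in Y:\psi(y)\le g\}$, so $T\subseteq C_{g(\theta)}$. For $j<\zeta$,
clause (c) gives $b_j\in L'_j$ which is above $a_j(y)$ for every $y\in T$.
As $a_j(y)\not\le y$, we get $b_j\not\le y$ for every $y\in T$. Hence the
down-set $C\cap\dn T$ of $C$ includes no $L'_j$, and by $(*)_3$ it is not
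large. By $(*)_2$ the set $T$ has an upper bound in $X$.
\end{proof}

\section{Thin sequences}

\begin{definition}
For regular $\theta$, a sequence $\langle x_\alpha:\alpha<\theta\rangle$ in
$P$ is \emph{thin} \when\ for every $y\in P$ the set
$\{\alpha:x_\alpha\le y\}$ is bounded in $\theta$.
\end{definition}

\begin{theorem}\label{thin}
Let $\theta\in(\sigma,\lambda)$ be regular, and let $X\subseteq P$ satisfy
$|X|=\cf_P(X)=\theta$. \Then\ there is a thin $\theta$-sequence of members
of $X$.
\end{theorem}

\begin{proof}
Assume there is none. Call $Y\subseteq X$ \emph{positive} if
$\cf_P(Y)=\theta$. If a positive set is a union of $\le\sigma$ sets, then
one of them is positive. So by \ref{rank} some positive $Y$ is ranked in
$X$, say by $(\fa,\psi)$.
\begin{enumerate}
\item[$(*)_1$] We may assume $\pcf(\fa)\subseteq\theta^+$.
\end{enumerate}
[Why? As $|Y|=\theta$, by \ref{pcf}(a) some $h\in\prod\fa$ bounds all the
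$\psi(y)$ modulo $J_{<\theta^+}[\fa]$. By \ref{cal}(2) there is
$\fb\in J_{<\theta^+}[\fa]$ for which
$Y'=\{y\in Y:\psi(y)\le h\text{ on }\fa\setminus\fb\}$ is positive. This set
is ranked in $X$ by $\fb$ and $y\mapsto\psi(y)\rest\fb$.]

For $g\in\prod\fa$ let $z(g)\in X$ be an upper bound of
$\{y\in Y:\psi(y)\le g\}$. Let $J=J_{<\theta}[\fa]$, and let
$J^*\subseteq J$ be cofinal of size $\le\sigma$. By $(*)_1$ and \ref{pcf}(b)
there is a cofinal family $\{e_\gamma:\gamma<\theta\}$ in $\prod\fa$. For
$\delta<\theta$ let $f_\delta\in\prod\fa$ bound $\{e_\gamma:\gamma\le\delta\}$
modulo $J$. So every $h\in\prod\fa$ satisfies $h\le f_\delta$ modulo $J$ for
all large enough $\delta$.
\begin{enumerate}
\item[$(*)_2$] If $W\subseteq\theta$ is unbounded, then there is
$\fb\in J^*$ such that for every $h\in\prod\fa$ some $\delta\in W$ satisfies
$h\le f_\delta$ on $\fa\setminus\fb$.
\end{enumerate}
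[Why? Otherwise choose a counterexample $h_\fb$ for each $\fb\in J^*$, and
let $h\in\prod\fa$ bound them all. There are $\delta\in W$ and $\fb\in J^*$
with $h\le f_\delta$ on $\fa\setminus\fb$. This contradicts the choice of
$h_\fb$.]

For each $g\in\prod\fa$ the sequence
$\langle z(\max\{f_\delta,g\}):\delta<\theta\rangle$ is not thin. So there
are $y_g\in P$ and an unbounded $W_g\subseteq\theta$ such that
$z(\max\{f_\delta,g\})\le y_g$ for all $\delta\in W_g$. Let $\fb(g)\in J^*$
be given by $(*)_2$ for $W_g$.
\begin{enumerate}
\item[$(*)_3$] If $x\in Y$ and $\psi(x)\le g$ on $\fb(g)$, then $x\le y_g$.
\end{enumerate}
[Why? Choose $\delta\in W_g$ with $\psi(x)\le f_\delta$ on
$\fa\setminus\fb(g)$. Then $\psi(x)\le\max\{f_\delta,g\}$ on all of $\fa$,
so $x\le z(\max\{f_\delta,g\})\le y_g$.]

By \ref{cal}(1), a union of $\le\sigma$ non-cofinal subsets of $\prod\fa$ is
not cofinal. Hence for some $\fb\in J^*$ the set $G=\{g:\fb(g)=\fb\}$ is
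cofinal in $\prod\fa$. The cofinality of $\prod\fb$ is $<\theta$. So there
is $G'\subseteq G$ of size $<\theta$ such that $\{g\rest\fb:g\in G'\}$ is
cofinal in $\prod\fb$. By $(*)_3$ we have $Y\subseteq\dn\{y_g:g\in G'\}$.
This contradicts the positivity of $Y$.
\end{proof}

\begin{conclusion}\label{many}
If $|P|=\cf(P)=\lambda$, then for arbitrarily large regular $\theta<\lambda$
there is a thin $\theta$-sequence in $P$.
\end{conclusion}

\begin{proof}
Let $\nu$ be a cardinal with $\sigma+\cf(\lambda)\le\nu<\lambda$. As in
\cite{HS}, write $P$ as a union of $\cf(\lambda)$ sets of size $<\lambda$;
one of them must have external cofinality $>\nu$. Let $\theta$ be the least
cardinal above $\nu$ which is the external cofinality of a subset $X_0$ of
$P$. So $\theta<\lambda$. Choose $X\subseteq P$ of size $\theta$ with
$X_0\subseteq\dn X$. Then $\cf_P(X)=\theta$.

By the minimality of $\theta$, every subset of $X$ of size $<\theta$ has
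external cofinality $\le\nu$. Hence $\theta\le\nu\cdot\cf(\theta)$, so
$\theta$ is regular. Now apply \ref{thin}.
\end{proof}

\section{Reflecting a counterexample}

\begin{theorem}\label{few}
Fewer than $\kappa$ regular cardinals in $(\sigma,\lambda)$ are lengths of
thin sequences in $P$.
\end{theorem}

\begin{proof}
Suppose not. Let $\fd$ be a set of such cardinals of order type $\kappa$,
and let $\langle x^\theta_\alpha:\alpha<\theta\rangle$ be thin for
$\theta\in\fd$. For $y\in P$ define $r_y\in\prod\fd$ by
\[
r_y(\theta)=\sup\{\alpha+1:x^\theta_\alpha\le y\}.
\]
Then $y\le y'$ implies $r_y\le r_{y'}$, and $r_y(\theta)>\alpha$ when
$y=x^\theta_\alpha$.

For $\rho\in\fd$ and $\fa\in[\fd]^{<\kappa}$, say that $\rho$ is \emph{free
over} $\fa$ if there are an unbounded $W\subseteq\rho$ and $g\in\prod\fa$
such that $r_{x^\rho_\alpha}\rest\fa\le g$ for all $\alpha\in W$.
\begin{enumerate}
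\item[$(*)_1$] There is no increasing sequence
$\langle\theta_i:i<\kappa\rangle$ in $\fd$ such that each $\theta_i$ is free
over $\{\theta_j:j<i\}$.
\end{enumerate}
[Why? Otherwise let $W_i,g_i$ witness this for $\theta_i$. By induction on
$i<\kappa$ choose $\alpha_i\in W_i$ and put $y_i=x^{\theta_i}_{\alpha_i}$,
so that
\[
\alpha_i\ge r_{y_l}(\theta_i)\ \text{ for }l<i,\qquad
\alpha_i\ge g_l(\theta_i)\ \text{ for }i<l<\kappa .
\]
This is possible as $\theta_i>\kappa$ is regular. For every $l\ne i$ we get
$r_{y_l}(\theta_i)\le\alpha_i<r_{y_i}(\theta_i)$, so $y_i\not\le y_l$. This
contradicts \ref{basic}(3).]

So an attempt to choose such a sequence by induction stops before $\kappa$.
This yields $\fa\in[\fd]^{<\kappa}$ and a final segment $\fe$ of $\fd$, of
order type $\kappa$, such that
\begin{enumerate}
\item[$(*)_2$] no $\rho\in\fe$ is free over $\fa$.
\end{enumerate}
By \ref{cal}(3) it follows that $\fe\subseteq\pcf(\fa)$. For $\rho\in\fe$
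let $\fb_\rho\subseteq\fa$ be the generator, so
$\rho\notin\pcf(\fa\setminus\fb_\rho)$. By \ref{cal}(3) again, there is an
unbounded $W_\rho\subseteq\rho$ such that the functions $r_{x^\rho_\alpha}$
for $\alpha\in W_\rho$ have a common bound on $\fa\setminus\fb_\rho$. Since
$|\fe|=\kappa\le\sigma$, one function $g\in\prod\fa$ can serve as this bound
for all $\rho\in\fe$. Define
\[
u(y)=\{\theta\in\fa:r_y(\theta)>g(\theta)\}\qquad\text{for }y\in P .
\]
Then $u:P\to\cP(\fa)$ is order preserving, and
$u(x^\rho_\alpha)\subseteq\fb_\rho$ whenever $\rho\in\fe$ and
$\alpha\in W_\rho$.
\begin{enumerate}
\item[$(*)_3$] For every $\rho\in\fe$ there is $y_\rho\in P$ with
$\max\pcf(u(y_\rho))=\rho$.
\end{enumerate}
[Why? For $\alpha\in W_\rho$ we have
$\pcf(u(x^\rho_\alpha))\subseteq\pcf(\fb_\rho)\subseteq\rho^+$. So if no
such $x^\rho_\alpha$ can serve as $y_\rho$, then all these sets
$u(x^\rho_\alpha)$ lie in $J_{<\rho}[\fa]$. By \ref{cal}(2) there are
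$\fb\in J_{<\rho}[\fa]$ and an unbounded $W\subseteq W_\rho$ with
$u(x^\rho_\alpha)\subseteq\fb$ for all $\alpha\in W$. The functions
$r_{x^\rho_\alpha}$ for $\alpha\in W$ are then bounded by $g$ on
$\fa\setminus\fb$. As $\rho\notin\pcf(\fb)$, by \ref{cal}(3) unboundedly
many of them have a common bound on $\fb$ too. So $\rho$ is free over $\fa$,
contradicting $(*)_2$.]

If $\rho<\rho'$ are in $\fe$, then $u(y_{\rho'})\not\subseteq u(y_\rho)$,
because $\pcf$ is monotone. So $\langle u(y_\rho):\rho\in\fe\rangle$ is a
separated $\kappa$-sequence of subsets of $\fa$, and $|\fa|<\kappa$. This
contradicts the tameness of $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \ref{basic}(1),(2) we can replace $P$ by a cofinal subset which is narrow
and satisfies $|P|=\cf(P)=\lambda$. Suppose that $P$ is tame, so that
\ref{hyp} holds. By \ref{many} the lengths of thin sequences are unbounded
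in $\lambda$. As $\cf(\lambda)\ge\kappa$, this contradicts \ref{few}.

So $P$ is not tame. Let $\tau$, $u$ and $\langle y_i:i<\kappa\rangle$
witness this, and put $u_i=u(y_i)$. These are as required. Finally, if
$\kappa$ of the $u_i$ were pairwise incomparable, then the corresponding
$y_i$ would form an antichain of size $\kappa$. So $\Pr(\kappa)$ fails.
\end{proof}

\section{Cofinality $\aleph_1$}

The next claim is not new; see \cite{vDK}, \cite{Ba} and \cite{To}. We
include a proof since we need the forcing in \ref{con2}.

\begin{claim}\label{ccc}
{\rm 1)} Let $\langle u_i:i<\omega_1\rangle$ be a separated sequence of
subsets of $\omega$. Let $\mathbb Q$ be the set of finite
$p\subseteq\omega_1$ such that the sets $u_i$ for $i\in p$ are pairwise
incomparable, ordered by extension. \Then\ $\mathbb Q$ is ccc.

\noindent {\rm 2)} Each of $\MA$ and {\rm OCA} implies $\Pr(\aleph_1)$.
\end{claim}

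\begin{proof}
1) Let $p_\xi\in\mathbb Q$ for $\xi<\omega_1$. Pass to a $\Delta$-system and
remove the root, which does not affect compatibility. After further thinning
out we may assume that for some $n,m<\omega$:
\begin{enumerate}
\item[(a)] $|p_\xi|=n$, and if $\xi<\eta$ then every member of $p_\xi$ is
below every member of $p_\eta$;
\item[(b)] if $v_{\xi,k}$ is $u_i$ for the $k$-th member $i$ of $p_\xi$,
then $s_k=v_{\xi,k}\cap m$ does not depend on $\xi$;
\item[(c)] $s_0,\dots,s_{n-1}$ are pairwise incomparable.
\end{enumerate}
So $v_{\xi,k}$ and $v_{\eta,l}$ are incomparable whenever $k\ne l$.

Say that $\xi,\xi'$ \emph{agree below} $m'$ if
$v_{\xi,k}\cap m'=v_{\xi',k}\cap m'$ for all $k<n$. For each $m'$ this
equivalence relation has finitely many classes. So we can fix $\xi$ which,
for every $m'<\omega$, agrees below $m'$ with uncountably many $\xi'$. Let
$\eta=\xi+1$. As the sequence is separated, there is $m'$ such that
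$v_{\eta,k}\cap m'\not\subseteq v_{\xi,k}$ for all $k<n$. Choose $\xi'>\eta$
which agrees with $\xi$ below $m'$. Then
$v_{\eta,k}\not\subseteq v_{\xi',k}$ for all $k<n$. Also
$v_{\xi',k}\not\subseteq v_{\eta,k}$, by separation and (a). Hence
$p_\eta\cup p_{\xi'}\in\mathbb Q$.

\noindent 2) Let $\langle u_i:i<\omega_1\rangle$ be as in part (1). Under
$\MA$ every uncountable subset of a ccc forcing has an uncountable pairwise
compatible subset. Apply this to the singletons in $\mathbb Q$.

Now assume OCA. Incomparability is an open relation on $\cP(\omega)$. So
either $\{u_i:i<\omega_1\}$ has an uncountable pairwise incomparable subset,
or it is a countable union of chains. By separation, in such a chain $u_i$
is strictly increasing with $i$, so the chain is countable. Hence the first
alternative holds.
\end{proof}

\begin{conclusion}\label{con1}
Assume $\Pr(\aleph_1)$, for example $\MA$ or {\rm OCA}. Let $\lambda$ be
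singular of uncountable cofinality, with $\lambda<\aleph_{\omega_\omega}$ or
$\lambda>2^{\aleph_0}$. \Then\ every partial order of cofinality $\lambda$
has an uncountable antichain.
\end{conclusion}

\begin{proof}
By \ref{suit} some cardinal is suitable for $(\lambda,\aleph_1)$. Apply
Theorem \ref{main} with $\kappa=\aleph_1$.
\end{proof}

Theorem \ref{ma} is a special case of \ref{con1}.

\begin{conclusion}[ZFC]\label{con2}
Let $\lambda$ be as in \ref{con1} and let $\cf(P)=\lambda$. \Then\ $P$ has
an uncountable antichain in the extension by some ccc forcing of size at
most $\aleph_1$.
\end{conclusion}

\begin{proof}
We may assume that $P$ has no uncountable antichain. Let $u_i,y_i$ for
$i<\omega_1$ be given by Theorem \ref{main}, and let $\mathbb Q$ be as in
\ref{ccc}(1). Some $p\in\mathbb Q$ forces that the union $I$ of the generic
filter is uncountable. Otherwise, by the ccc, $I$ would be forced to be
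included in a fixed countable ordinal, which is absurd as
$\{i\}\in\mathbb Q$ for every $i$. Force below $p$. Then $\{y_i:i\in I\}$ is
an uncountable antichain of $P$.
\end{proof}

\begin{question}
1) Can clause (b) be omitted from Theorem \ref{main}? For
$\kappa=\aleph_1$ it can fail only if
$\aleph_{\omega_\omega}<\lambda\le2^{\aleph_0}$ and some countable set of
uncountable regular cardinals has at least $\aleph_\omega$ possible
cofinalities.

\noindent 2) Does CH imply Conjecture \ref{ms} for
$\lambda=\aleph_{\omega_1}$?
\end{question}

\begin{thebibliography}{MPo}

\bibitem[AM]{AM} U. Abraham and M. Magidor, \emph{Cardinal arithmetic}, in:
Handbook of Set Theory, Springer, 2010, 1149--1227.

\bibitem[Ba]{Ba} J. E. Baumgartner, \emph{Chains and antichains in
$\cP(\omega)$}, J. Symbolic Logic 45 (1980).

\bibitem[vDK]{vDK} E. K. van Douwen and K. Kunen, \emph{L-spaces and
S-spaces in $\cP(\omega)$}, Topology Appl. 14 (1982).

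\bibitem[Gi]{Gi} M. Gitik, \emph{Extender-based forcings with overlapping
extenders and negations of the Shelah Weak Hypothesis}, J. Math. Log. 20
(2020).

\bibitem[Go]{Go} I. Gorelic, \emph{External cofinalities and the antichain
condition in partial orders}, Ann. Pure Appl. Logic 140 (2006).

\bibitem[HS]{HS} A. Hajnal and N. Sauer, \emph{Complete subgraphs of
infinite multipartite graphs and antichains in partially ordered sets},
Discrete Math. 59 (1986).

\bibitem[MPo]{MPo} E. C. Milner and M. Pouzet, \emph{On the cofinality of
partially ordered sets}, in: Ordered Sets (Banff, 1981), Reidel, 1982.

\bibitem[MPr]{MPr} E. C. Milner and K. Prikry, \emph{The cofinality of a
partially ordered set}, Proc. London Math. Soc. (3) 46 (1983).

\bibitem[MS]{MS} E. C. Milner and N. Sauer, \emph{Remarks on the cofinality
of a partially ordered set, and a generalization of K\"onig's lemma},
Discrete Math. 35 (1981).

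\bibitem[Po]{Po} M. Pouzet, \emph{Parties cofinales des ordres partiels ne
contenant pas d'anticha\^{\i}nes infinies}, preprint, 1980.

\bibitem[R1]{R1} A. Rinot, \emph{On the consistency strength of the
Milner--Sauer conjecture}, Ann. Pure Appl. Logic 140 (2006).

\bibitem[R2]{R2} A. Rinot, \emph{Antichains in partially ordered sets of
singular cofinality}, Arch. Math. Logic 46 (2007), 457--464.

\bibitem[R3]{R3} A. Rinot, \emph{Aspects of singular cofinality}, Contrib.
Discrete Math. 2 (2007), no.~2, 185--204.

\bibitem[Sh]{Sh} S. Shelah, \emph{Cardinal Arithmetic}, Oxford Logic Guides
29, Oxford University Press, 1994.

\bibitem[To]{To} S. Todorcevic, \emph{Partition Problems in Topology},
Contemp. Math. 84, Amer. Math. Soc., 1989.

\end{thebibliography}

\end{document}
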